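# Exact Phase Diagram and Width of the Dual-Condensate Region in a Model Hamiltonian for Fermion-Pair and Exciton Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalizations of up to twelve particles have placed the fermion-exciton condensate (FEC) of a Lipkin-plus-pairing Hamiltonian on a second-order quantum phase transition. Here we determine the limiting convex set of two-particle reduced density matrices (2-RDMs) of this model in closed form, for all couplings and fillings. At half filling, the case studied previously, the set is a tetrahedron and every transition is first order. The FEC then occupies only a shrinking window of couplings. On one solvable plane the window has width of order $N^{-2}$, and its states attain the largest joint condensation possible for any half-filled state. Off that plane the width is at most $e^{-(\kappa-o(1))\sqrt{N/2}}$, with $\kappa$ given explicitly. At every other filling the FEC is a phase of its own, entered from the fermion-pair condensate through a second-order transition.

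## I. Introduction

Fermion-pair condensation and exciton condensation each produce a large eigenvalue in a two-particle reduced density matrix [1,2]. Sager, Safaei and Mazziotti showed that a single state can have both eigenvalues, and they fitted the trade-off between them to an ellipse for three and four particles [3].

Sager and Mazziotti then obtained such states as ground states of a model Hamiltonian [4]. Warren, Sager-Smith and Mazziotti [5] studied that model through the convex geometry of 2-RDMs [6]. They identified a fermion-pair condensate (FPC) and two exciton condensates, $\alpha$ and $\beta$. From systems of up to twelve particles they concluded that the $\beta$–FPC transition is first order, and that the $\alpha$–FPC transition is second order and carries the FEC.

The Hamiltonian extends the SO(5) model of Agassi [7], whose Hartree-Fock-Bogoliubov theory was developed in Refs. [8,9]. At half filling, and without the exchange force $\hat W$ defined below, García-Ramos *et al.* found a first-order boundary between the deformed and paired solutions, with a valley of degenerate minima on it [9]. Reuvers has recently proved that mixtures of BCS states reproduce the pair correlations of every fermionic state at leading order [10]. Neither result decides what happens inside the valley, where the FEC lies, because there the mean-field energy is flat.

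In this paper we prove the phase diagram at every filling and then resolve the valley beyond mean-field theory. The transition assigned second order in Ref. [5] is first order, and it becomes second order under any doping. At half filling we obtain the exact crossover function on a solvable plane and a stretched-exponential bound on the FEC window off it. We also show that the optimal trade-off between the two condensates is linear for large half-filled systems.

## II. Theory

Section II A recalls the signatures of condensation, Sec. II B writes the Hamiltonian in SO(5) form, and Sec. II C defines the set of 2-RDMs.

### A. RDM Signatures of Condensation

For $N$ fermions in $r$ orbitals, the largest eigenvalues of the particle-particle RDM and of the modified particle-hole RDM are

$$\lambda_D=\max_B\langle B^\dagger B\rangle,\qquad \lambda_G=\max_Q\big(\langle Q^\dagger Q\rangle-|\langle Q\rangle|^2\big).$$

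Here $B$ annihilates a normalized geminal, and $Q$ is a one-body operator whose matrix has Hilbert-Schmidt norm one.

We use the following theorem of Reuvers (Theorem 1(i) and Sec. II.4 of Ref. [10]). There is a universal constant $C_0$ such that every $N$-fermion state admits a probability measure $\mu$ on BCS (pure quasi-free) states $\omega$, each with mean particle number $N$, for which

$$\Big|\langle O_1O_2\rangle-\int\omega(O_1)\,\omega(O_2)\,d\mu\Big|\le C_0 . \tag{1}$$

Each $O_i$ may be any $B$, $B^\dagger$ or $Q$ normalized as above. Moreover, the one-particle RDMs $\gamma_\omega$ average to the one-particle RDM $\gamma$ of the state.

Let $\phi_\omega$ be the pair amplitude of $\omega$. Every BCS state obeys $2\|\phi_\omega\|^2=\mathrm{Tr}(\gamma_\omega-\gamma_\omega^2)$. By Eq. (1), up to errors of at most $C_0$,

$$\lambda_D\simeq\Big\|\int|\phi_\omega\rangle\langle\phi_\omega|\,d\mu\Big\|,\qquad \lambda_G\simeq\Big\|\int|\gamma_\omega-\gamma\rangle\langle\gamma_\omega-\gamma|\,d\mu\Big\|. \tag{2}$$

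### B. Fermion-Exciton Condensate Hamiltonian

Label the $r=4M$ orbitals by a site $k=1,\dots,M$, a pair index $s=1,2$ and a level $\sigma=\pm$. With Pauli matrices $\tau_i$ acting on $\sigma$, define

$$J_i=\tfrac12\sum_{k,s}c^\dagger_{ks}\tau_ic_{ks},\qquad P_i^\dagger=\sum_k c^\dagger_{k1}\,\tau_i\tau_y\,c^\dagger_{k2},\qquad S_+=P_y^\dagger,\qquad S_z=\tfrac N2-M.$$

The doping is $z=S_z/M$. Reference [5] treats half filling, $z=0$.

The three forces of Refs. [4,5] are $\hat\Lambda=2(J_x^2-J_y^2)$, $\hat W=J_x^2+J_y^2-N/2$ and $\hat G=S_+S_-$. As in Ref. [5], the level splitting is zero. Up to a constant at fixed $N$, the Hamiltonian $\frac\lambda2\hat\Lambda+\frac w2\hat W-g\hat G$ is

$$H=-aJ_x^2-bJ_y^2-g(S_x^2+S_y^2),\qquad a=-\lambda-\tfrac w2,\quad b=\lambda-\tfrac w2. \tag{3}$$

The $\alpha$ and $\beta$ condensates are ordered in $J_x$ and $J_y$, respectively. The matrix of $H$ is real, and $H$ commutes with the parity $e^{i\pi J_z}$.

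Set $(L_{23},L_{31},L_{12})=\mathbf J$, $L_{i4}+iL_{i5}=P_i^\dagger$ and $L_{45}=S_z$. These operators generate SO(5) [7]:

$$[L_{ij},L_{kl}]=i(\delta_{ik}L_{jl}+\delta_{jl}L_{ik}-\delta_{il}L_{jk}-\delta_{jk}L_{il}).$$

In the basis that diagonalizes $J_y$, the operators $S_z\pm J_y+M$ count the particles in one level, so $|J_y|+|S_z|\le M$. Every highest weight therefore has $l_1+l_2\le M$. The Casimir operator has eigenvalues $l_1(l_1+3)+l_2(l_2+1)$, and $\mathbf S$ commutes with $J_y$. Hence

$$C=\sum_{i<j}L_{ij}^2\le M(M+3),\qquad |J_y|+S\le M, \tag{4}$$

where $S$ is the total quasi-spin.

### C. Geometry of the Set of 2-RDMs

We use the coordinates

$$X=\langle J_x^2\rangle/M^2,\qquad Y=\langle J_y^2\rangle/M^2,\qquad \Sigma=\langle S_x^2+S_y^2\rangle/M^2 .$$

They are affine functions of the coordinates $\langle\hat\Lambda\rangle,\langle\hat W\rangle,\langle\hat G\rangle$ of Ref. [5]. As the $N$-particle density matrix varies, they fill a convex set $\mathcal K(M,N)$, and a ground state maximizes $aX+bY+g\Sigma$ on that set. A transition is first order if the limiting maximizer jumps. It is second order if the maximizer is continuous and its derivative jumps.

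## III. Results

Section III A treats finite systems, Sec. III B gives the limiting set and its phases, and Sec. III C bounds the FEC window at half filling. The longer proofs are in the appendices.

### A. Finite Particle

The two signatures obey a linear bound, which is a short consequence of Ref. [10].

**Proposition 1.** Every $N$-fermion state in $r$ orbitals satisfies

$$2\lambda_D+\lambda_G\le \mathrm{Tr}(\gamma-\gamma^2)+3C_0\le N(1-N/r)+3C_0 .$$

*Proof.* Bound each norm in Eq. (2) by the trace. Twice the first trace plus the second is $\int[\mathrm{Tr}(\gamma_\omega-\gamma_\omega^2)+\mathrm{Tr}\gamma_\omega^2]\,d\mu-\mathrm{Tr}\gamma^2=\mathrm{Tr}(\gamma-\gamma^2)$. Finally, $\mathrm{Tr}\gamma^2\ge N^2/r$. ∎

At half filling the bound is $2\lambda_D+\lambda_G\le N/2+O(1)$. The ground states on the plane $b=0$, that is, $w=2\lambda$, attain it. The mechanism is a rotor spectrum of the kind found by Anderson and by Lieb and Mattis [11].

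**Theorem 2.** Let $b=0$ and $g=1$.

(i) For $a=1$ and $N=2M\ge4$, the ground state is unique, with energy $-M(M+2)$ and gap $2$. It has $\lambda_D,\lambda_G\ge(N+4)/6$.

(ii) Fix an integer $\nu$ and a real $t$, and let $N=2M+2\nu$ and $a=1+t/M^2$. Let $e_\nu(t)$ be the lowest eigenvalue of the spheroidal operator

$$-\frac{d}{dx}(1-x^2)\frac{d}{dx}+\frac{\nu^2}{1-x^2}-tx^2\qquad(-1<x<1).$$

As $M\to\infty$, the ground-state energy is $-M(M+2)+e_\nu(t)+o(1)$, and

$$\frac{\lambda_G}{M}\to-e_\nu'(t),\qquad \frac{2\lambda_D}{M}\to1+e_\nu'(t),\qquad 2\lambda_D+\lambda_G=M+O(1).$$

*Proof.* A rotation of the levels about $y$ leaves $\mathbf S$ unchanged and diagonalizes $J_x$. Let $\mathbf A$ and $\mathbf B$ be the pair quasi-spins of the two rotated levels, so that $\mathbf S=\mathbf A+\mathbf B$ and $J_x=A_z-B_z$. The operator $\mathbf R=(A_x-B_x,\,A_y-B_y,\,A_z+B_z)$ is an angular momentum, under which $(S_x,S_y,J_x)$ is a vector. With $\hat x=J_x/M$,

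$$H=\mathbf R^2-2\mathbf A^2-2\mathbf B^2-t\hat x^2 . \tag{5}$$

The multiplet $A=B=M/2$ occurs once and has $2\mathbf A^2+2\mathbf B^2=M(M+2)$. In every other multiplet this quantity is smaller by more than $M$.

For $t=\nu=0$ the ground state is therefore the singlet of $\mathbf R$, and the gap is $2$. By isotropy, $\langle J_x^2\rangle=\langle S_x^2\rangle=\langle S_y^2\rangle=M(M+2)/3$. The choices $Q=J_x/\sqrt M$ and $B=S_-/\sqrt{2M}$ give (i).

In the top multiplet, let $|l\rangle$ have $\mathbf R^2=l(l+1)$ and $R_z=\nu$. By the standard coupling of two equal spins, $\hat x$ is tridiagonal with zero diagonal, and

$$\langle l-1|\hat x|l\rangle=\frac1M\sqrt{\frac{(l^2-\nu^2)\,[(M+1)^2-l^2]}{4l^2-1}} .$$

These elements converge to those of $x=\cos\theta$ between spherical harmonics. Extend $\hat x$ by zero to $l>M$. Since $\|\hat x\|\le1$, we have $\hat x^2\to x^2$ strongly. Since $(\mathbf R^2+1)^{-1}$ is compact, $\mathbf R^2-t\hat x^2$ converges in norm-resolvent sense to the spheroidal operator.

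The lowest eigenvalue of that operator is simple. Thus for large $M$ the ground state is unique, it converges, and $X\to-e'_\nu(t)$. Equation (5) also gives $X+\Sigma=1+O(1/M)$.

Parity gives $\langle J_x\rangle=0$, so the same $Q$ and $B$ yield $\lambda_G\ge MX$ and $2\lambda_D\ge M\Sigma-O(1)$. By Proposition 1, both are equalities up to $O(1)$. ∎

As $t$ runs from $-\infty$ to $\infty$, the rotor moves from the equator to the poles, and $-e_\nu'$ rises continuously from $0$ to $1$. The FEC window on this plane therefore has width of order $N^{-2}$. Its states trace out the whole line $2\lambda_D+\lambda_G=N/2$, which is thus the optimal large-$N$ trade-off among all half-filled states.

### B. Thermodynamic Limit

**Theorem 3.** Let $M\to\infty$ with doping tending to $z\in(-1,1)$, and put $u=1-|z|$. Then $\mathcal K(M,N)$ converges in Hausdorff distance to the convex hull $\mathcal K_z$ of the points $(0,0,0)$, $(u^2,0,0)$, $(0,u^2,0)$ and the arc

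$$Y=0,\qquad X=\frac{\Sigma}{\Sigma+z^2}-\Sigma,\qquad |z|u\le\Sigma\le1-z^2 . \tag{6}$$

For $z=0$ the arc is the segment $X+\Sigma=1$.

The proof is in Appendix A. On the arc,

$$aX+g\Sigma=a-\frac{az^2}{\Sigma+z^2}-(a-g)\Sigma .$$

This has an interior maximum exactly when $z\ne0$ and $0<g<a(1-z^2)$. The maximum lies at $\Sigma+z^2=|z|/q$, where $q=\sqrt{1-g/a}$. Consequently the ground-state energy $E_0$ and the phase are given by the largest entry in the last column below. The FEC row is included only under the condition just stated.

| Phase | $X$ | $Y$ | $\Sigma$ | $\lim(-E_0/M^2)$ |
|---|---|---|---|---|
| normal | $0$ | $0$ | $0$ | $0$ |
| $\alpha$ | $u^2$ | $0$ | $0$ | $au^2$ |
| $\beta$ | $0$ | $u^2$ | $0$ | $bu^2$ |
| FPC | $0$ | $0$ | $1-z^2$ | $g(1-z^2)$ |
| FEC | $(1-\lvert z\rvert q)(1-\lvert z\rvert/q)$ | $0$ | $(1-\lvert z\rvert q)\lvert z\rvert/q$ | $a(1-\lvert z\rvert q)^2$ |

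*Half filling.* The set $\mathcal K_0$ is a tetrahedron, and $E_0/M^2\to-\max(0,a,b,g)$. Every transition is first order, including $\alpha$–FPC. This corrects the assignment in Ref. [5] and agrees with the mean-field boundary of Ref. [9] at $w=0$.

*Any other filling.* The $\alpha$–FPC edge is replaced by a hyperbolic arc, and the FEC occupies the open region

$$0<g<a(1-z^2),\qquad bu^2<a(1-|z|q)^2 .$$

At the FPC–FEC boundary $a=g/(1-z^2)$, both $X$ and $\Sigma$ are continuous, while $\partial X/\partial a$ jumps from $0$ to $(1-z^2)^3/(2gz^2)$. This transition is second order. At every other boundary the maximizer jumps.

The next result, proved in Appendix B, connects these coordinates to the signatures.

**Proposition 4.** Let the couplings converge. Suppose that in the limit either $z=0$ and $\max(a,b,g)>0$, or $z\neq0$ and the couplings lie inside the FPC or FEC phase. Then real ground states of definite parity satisfy

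$$\lambda_D=\tfrac12M\Sigma+o(M),\qquad \lambda_G=M\max(X,Y)+o(M).$$

For $z=0$, every ground state satisfies the first formula and $\lambda_G\le M(X+Y)+o(M)$.

Both eigenvalues are therefore proportional to $N$ throughout the doped FEC phase.

### C. Width of the Dual-Condensate Region

Return to half filling and set $g=1$. Fix $\eta>0$, and call a value of the couplings *dual* if some ground state has $\lambda_D\ge\eta M$ and $\lambda_G\ge\eta M$.

**Theorem 5.** Let $N=2M\to\infty$.

(i) Fix $b<1$ with $b\ne0$, and put $v_1=\sqrt{1-b}$. All dual values of $a\in[0,2]$ satisfy $a=1+[v_1-1+o(1)]/M$. They lie in an interval of length at most $\exp[-(\kappa-o(1))\sqrt M\,]$, where

$$\kappa=\left|\sqrt2\,(1-\sqrt{v_1})-\sqrt{1+v_1}\,\ln\frac{\sqrt{1+v_1}+\sqrt2}{\sqrt{1+v_1}+\sqrt{2v_1}}\right|>0. \tag{7}$$

(ii) Fix $a<1$. All dual values of $b\in[0,2]$ lie in an interval of length at most $e^{-\kappa'M}$, for some $\kappa'>0$.

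The proof is in Appendix C. Part (i) is an instance of order by disorder [12]. At the point $\hat x=x$ of the valley, a transverse mode has zero-point energy $M\sqrt{1-bx^2}$. For $b\ne0$ this energy is strictly concave in $x^2$, so it raises a barrier of height of order $M$ between the two condensates. The rotor of Eq. (5) has a moment of inertia of order one, and $\kappa\sqrt M$ is its tunneling action.

Ordinary mean-field barriers, such as the one in part (ii), instead give actions proportional to $M$ [13].

## IV. Discussion and Conclusions

At half filling, the model has no FEC phase in the thermodynamic limit. Simultaneous condensation survives only in the finite-size rounding of a first-order transition. The width of this region is of order $N^{-2}$ on the plane $w=2\lambda$, at most stretched-exponentially small on the rest of the $\alpha$–FPC boundary, and at most exponentially small on the $\beta$–FPC boundary. For small $b$ one has $\kappa\approx|b|/(4\sqrt2)$, so the tunneling action is small at $N\le12$. This is consistent with the smooth curves of Ref. [5].

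Doping the same Hamiltonian produces a stable FEC phase with a second-order boundary. In that phase the measure $\mu$ concentrates on BCS states that each carry both orders, so the FEC is not merely a superposition of two different phases. Coexistence of this kind is familiar from mean-field theories of supersolids [14]. The result suggests carrier density as a control parameter in the search for an FEC, although short-range forces could favor phase separation, which infinite-range forces exclude.

Theorem 5 gives upper bounds only. We expect the exponent in Eq. (7) to be sharp, but we have not proved a matching lower bound. Nonzero temperature and nonzero level splitting are also not treated here.

## Appendix A: The Limiting Set

**Containment.** Let $\omega$ be any state with mean doping $z$. Define the $2\times2$ matrices

$$n_{\sigma\sigma'}=\frac1{2M}\sum_{k,s}\omega(c^\dagger_{ks\sigma'}c_{ks\sigma}),\qquad p_{\sigma\sigma'}=\frac1{2M}\sum_k\omega(c_{k2\sigma'}c_{k1\sigma}+c_{k2\sigma}c_{k1\sigma'}).$$

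Write $x=\omega(J_x)/M$, $y=\omega(J_y)/M$, $j=|\omega(\mathbf J)|/M$ and $\Delta=|\omega(S_+)|/M$. Define $\varphi\in[0,\pi/2]$ by $|y|=j\sin\varphi$.

Rotate the levels so that $n$ is diagonal. Its eigenvalues are $n_\pm=(1+z\pm j)/2$, so $j\le u$. In this basis the pair matrix of $S_+$ is $(\mathbf m\cdot\boldsymbol\tau)\tau_y$, where $\mathbf m$ is a unit vector with $|m_z|=\sin\varphi$. Hence

$$\Delta\le\cos\varphi\,(|p_{++}|+|p_{--}|)+2\sin\varphi\,|p_{-+}| .$$

The Cauchy-Schwarz inequality gives, for all $\xi,\zeta\in\mathbb C^2$,

$$\Big|\sum\xi_\sigma\zeta_{\sigma'}p_{\sigma\sigma'}\Big|^2\le\sum|\xi_\sigma|^2n_\sigma\,\sum|\zeta_{\sigma'}|^2(1-n_{\sigma'}).$$

Thus $p_{\sigma\sigma'}/\sqrt{n_\sigma(1-n_{\sigma'})}$ is a contraction, where entries with zero denominator are read as zero. Let $h$ be the modulus of its $(-,+)$ entry. That entry shares a row with one diagonal entry and a column with the other, so

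$$|p_{\sigma\sigma}|^2\le(1-h^2)\,n_\sigma(1-n_\sigma),\qquad 4|p_{-+}|^2=h^2[(1-j)^2-z^2].$$

Applying Cauchy-Schwarz once more,

$$\Delta^2\le\cos^2\!\varphi\, f_+(j)+\sin^2\!\varphi\,[(1-j)^2-z^2],\qquad f_\pm=\Big[\sqrt{n_+(1-n_+)}\pm\sqrt{n_-(1-n_-)}\Big]^2 . \tag{A1}$$

We have $f_++f_-=1-z^2-j^2$ and $f_+f_-=z^2j^2$. Also, $f_+$ decreases strictly from $1-z^2$ to $|z|u$ on $[0,u]$. The points $(j^2,0,f_+)$ therefore trace the arc (6).

The function $(1-j)^2-z^2$ is convex in $j^2$. So $(0,j^2,(1-j)^2-z^2)$ lies on or below the segment joining the FPC and $\beta$ points.

By Eq. (A1), $(x^2,y^2,\Delta^2)$ is bounded componentwise by a convex combination of these two points. The set $\mathcal K_z$ is closed under lowering any coordinate toward zero, so $(x^2,y^2,\Delta^2)\in\mathcal K_z$. By Eq. (1), every point of $\mathcal K(M,N)$ is within $O(1/M)$ of an average of such points. Since $\mathcal K_z$ is convex and continuous in $z$, containment follows.

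**Attainment.** Slater determinants in the eigenbasis of $J_x$ or $J_y$ give the three isolated points, because the other generators have variance $O(M)$.

For the arc, fix $j<u$ and take the multiplet $A=B=M/2$ of Theorem 2. Superpose, with equal positive amplitudes, $\lfloor\sqrt M\rfloor$ consecutive states $|A_z,B_z\rangle$ with $A_z+B_z=S_z$ and $A_z-B_z\approx Mj$. The spin matrix elements give $X\to j^2$ and $\Sigma\to f_+(j)$.

The term of $J_y$ on site $k$ breaks the pairs on that site. Cross terms between sites therefore vanish, and $\langle J_y^2\rangle\le M$. For odd $N$, put one fermion on one site and use the other $M-1$ sites. Mixtures fill the convex hull. ∎

## Appendix B: Signatures in the Ground State

Every BCS state satisfies

$$2\|\phi_\omega\|^2+\|\gamma_\omega-\tfrac12\|_2^2=r/4=M .$$

Project $\phi_\omega$ onto the three geminals of $P_i/\sqrt{2M}$. Project $\gamma_\omega-\frac12$ onto the four matrices $1,\tau_i$, divided by $\sqrt{4M}$. These components contribute $\sum_{i<j}\omega(L_{ij})^2/M$ to the left side.

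Suppose that $\langle C\rangle=M^2-o(M^2)$. By Eq. (1), all remaining components then have total mean square $o(M)$. Equation (2) reduces to norms of $3\times3$ matrices:

$$\lambda_D=\frac{\|\langle P_i^\dagger P_j\rangle\|}{2M}+o(M),\qquad \lambda_G=\frac{\|\langle J_iJ_j\rangle-\langle J_i\rangle\langle J_j\rangle\|}{M}+o(M). \tag{B1}$$

In the FPC phase, and in the stated case with $z=0$, Theorem 3 gives $X+Y+\Sigma+z^2\to1$. The supposition then holds, and by Eq. (4) all other generators have mean square $o(M^2)$. This gives the formula for $\lambda_D$ and the upper bound on $\lambda_G$. Parity gives $\langle J_x\rangle=\langle J_y\rangle=0$, and reality gives $\langle J_xJ_y+J_yJ_x\rangle=0$. The formula for $\lambda_G$ follows.

In the FEC phase the maximizer on $\mathcal K_z$ is unique, so $(x^2,y^2,\Delta^2)$ concentrates at it under $\mu$. By compactness it suffices to examine the matrices $(n,p)$ that attain it. These have $y=0$ and $j>0$, so $\varphi=0$. Equality in Eq. (A1) forces $j=|x|$, $h=0$ and $|p_{\sigma\sigma}|^2=n_\sigma(1-n_\sigma)$, with the two terms of $\Delta$ in phase. Hence

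$$\omega(J_z)=\omega(P_x)=0,\qquad |\omega(P_z)|^2/M^2=f_-\le f_+=\Sigma .$$

Since $j^2+z^2+f_++f_-=1$, the supposition holds again. Parity gives $\langle P_y^\dagger P_z\rangle=\langle J_x\rangle=0$, and Eq. (B1) completes the proof. ∎

## Appendix C: Width of the Window

We use localization and exponential weights in the manner of Agmon and Simon [15]. Below, $K$ denotes constants independent of $M$, $\varepsilon$ and $\theta$.

For part (i), write $a=1+\delta/M$ and $v(x)=\sqrt{1-bx^2}$. In the sector $L_{45}=0$,

$$H'\equiv H+M(M+3)=T-\delta M\hat x^2,$$

$$T=L_{12}^2+(1-b)L_{13}^2+L_{14}^2+L_{15}^2+L_{34}^2+L_{35}^2+[M(M+3)-C].$$

Every term of $T$ is nonnegative.

For $k=1,4,5$, the operator $d_k=(L_{2k}+iL_{3k})/\sqrt{2M}$ raises $J_x$ by one. The operator $T$ changes $J_x$ by $0$ or $\pm2$, and its raising part is

$$T_+=-\tfrac M2(d_4^2+d_5^2-b\,d_1^2),\qquad\|T_+\|\le KM^2 .$$

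Let $\psi_m$ denote the component of a vector $\psi$ with $J_x=m$. If $H'\psi=E\psi$ and $F$ is a real function of $J_x$, then

$$\langle F\psi,(H'-E)F\psi\rangle=-\sum_m(F_{m+2}-F_m)^2\,\mathrm{Re}\langle\psi_{m+2},T_+\psi_m\rangle . \tag{C1}$$

**Step 1: lower bound.** We claim that for every $\varepsilon>0$ and large $M$,

$$T\ge M[v(\hat x)-K\varepsilon]. \tag{C2}$$

Put $\xi_3=1-b$, $\xi_4=\xi_5=1$ and $\Theta=\sum_{k=3}^5\xi_kL_{2k}^2$. Then $\Theta=M^2v(\hat x)^2+3M-(T+bL_{13}^2)$, where $0\le T+bL_{13}^2\le KT$.

Take a unit vector $\chi$ supported in $|\hat x-x_0|\le\varepsilon$, and let $v_0=v(x_0)$. The commutation relations give

$$L_{1k}L_{2k}L_{12}-L_{12}L_{2k}L_{1k}=i(L_{12}^2+L_{1k}^2-L_{2k}^2).$$

Therefore

$$0\le\sum_{k=3}^5\xi_k\Big\|\Big(L_{1k}-\frac{iL_{2k}L_{12}}{Mv_0}\Big)\chi\Big\|^2\le\sum_{k=3}^5\xi_k\langle L_{1k}^2\rangle+\frac{\langle L_{12}\Theta L_{12}\rangle}{M^2v_0^2}-\frac{\langle\Theta\rangle}{Mv_0}+\frac{K\langle T\rangle}{M}.$$

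The vector $L_{12}\chi$ is supported in $|\hat x-x_0|\le\varepsilon+1/M$. The second term on the right is thus at most $(1+K\varepsilon)\langle L_{12}^2\rangle$. It follows that $(1+K\varepsilon)\langle T\rangle\ge M(v_0-K\varepsilon)$.

Now localize a general vector with a smooth partition $\sum_i\chi_i(\hat x)^2=1$ on the scale $\varepsilon$. The error is at most $K(M\varepsilon)^{-2}\|T_+\|=O(\varepsilon^{-2})$, which proves Eq. (C2).

**Step 2: trial states.** First consider the multiplet $A=B=M/2$, where $\langle T\rangle=M+\langle\mathbf R^2\rangle-b\langle J_y^2\rangle$. Cross terms of $J_y^2$ between sites vanish. On one site, the square of the $J_y$ term projects the two level quasi-spins onto their singlet. By permutation symmetry within each level,

$$\langle J_y^2\rangle=\frac M4-\frac{\langle\mathbf A\cdot\mathbf B\rangle}{M}=\frac{\langle\mathbf R^2\rangle+M^2X-M}{2M}.$$

Choose a fixed finite superposition of the states $|l\rangle$ whose limit on the sphere has $\langle x^2\rangle<\varepsilon$. For large $M$ it has $X\le\varepsilon$ and $\langle T\rangle\le M(1+K\varepsilon)$.

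Next let $\Phi$ be the unique state with $J_x=M$. It has $C=M(M+3)$ and is annihilated by $d_k$ and $L_{kl}$ for $k,l\in\{1,4,5\}$. Moreover,

$$[d_k,d_l]=0,\qquad[d_k,d_l^\dagger]=\delta_{kl}\hat x+iL_{kl}/M .$$

On vectors obtained from $\Phi$ by fixed polynomials in the $d_k^\dagger$, the $L_{kl}$ stay bounded and $\hat x\to1$. Matrix elements therefore converge to those of three oscillators, as in the Holstein-Primakoff expansion [16], and

$$T/M\to q_1^2+(1-b)p_1^2+p_4^2+p_5^2 .$$

Polynomials in $d_1^\dagger$ and $d_4^{\dagger2}+d_5^{\dagger2}$ preserve $L_{45}=0$. The infimum of the limiting form over them is $v_1$.

Together, the two trial states show that the lowest eigenvalue of $H'$ obeys $E\le M[\min(1,v_1-\delta)+o(1)]$ for bounded $\delta$.

**Step 3: location.** Put $\delta_*=v_1-1$ and

$$V(x)=v(x)-1-\delta_*x^2=\frac{(1-v)(v-v_1)}{1+v_1}.$$

This function is nonnegative and vanishes only at $x=0,\pm1$. By Steps 1 and 2, every ground state with bounded $\delta$ satisfies

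$$\langle V(\hat x)\rangle+(\delta-\delta_*)_+(1-X)+(\delta_*-\delta)_+X\le o(1).$$

Theorem 3 and Proposition 4 show that a dual ground state has $\eta/2\le X\le1-\eta$ for large $M$. Since $X$ is nondecreasing in $a$, dual values must have $\delta\to\delta_*$ uniformly. They also have $\langle V(\hat x)\rangle\to0$.

**Step 4: decay in the barrier.** For dual values and large $M$, Steps 1 to 3 give

$$H'-E\ge\varepsilon T+M[V(\hat x)-K\varepsilon]. \tag{C3}$$

Define $\rho(x)=\int_0^{|x|}\sqrt{V(x')/(1-x'^2)}\,dx'$. Its derivative is continuous, because $\rho'^2=(1-v_1)(1-v)/(v+v_1)$. Changing variables from $x$ to $v$ gives

$$\rho(1)=\left|\int_{v_1}^1\frac{v\,dv}{\sqrt{(1+v_1)(v+v_1)(v+1)}}\right|=\kappa .$$

For small $\theta>0$, set

$$F=\exp\Big\{\sqrt M(1-\theta)\big[\min(\rho,\kappa-\rho)-\theta\big]_+\Big\},\qquad \tilde\psi=F\psi,$$

where $\psi$ is the normalized ground state. Uniformly in $m$,

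$$\frac{(F_{m+2}-F_m)^2}{F_mF_{m+2}}\le\frac4M\big[(1-\theta)^2\rho'(m/M)^2+o(1)\big].$$

To bound the right side of Eq. (C1), use

$$|\langle\tilde\psi_{m+2},d_k^2\tilde\psi_m\rangle|\le\tfrac12\big(\|d_k^\dagger\tilde\psi_{m+2}\|^2+\|d_k\tilde\psi_m\|^2\big),\qquad d_k^\dagger d_k+d_kd_k^\dagger=\frac{L_{2k}^2+L_{3k}^2}{M}.$$

By Eq. (4), the sum of $L_{2k}^2+L_{3k}^2$ over $k=4,5$ is at most $M^2(1-\hat x^2)+3M$. The $k=1$ term commutes with $\hat x$ and is at most $KT$. The right side of Eq. (C1) is therefore at most

$$M\langle\tilde\psi,[(1-\theta)^2V+o(1)]\tilde\psi\rangle+\frac KM\langle\tilde\psi,T\tilde\psi\rangle .$$

Combining this with Eq. (C3) gives $\langle\tilde\psi,(\theta V-K\varepsilon)\tilde\psi\rangle\le0$ for large $M$.

Choose $\varepsilon$ so that $\theta V\ge2K\varepsilon$ wherever $F>1$. Elsewhere $\tilde\psi=\psi$, so $\|\tilde\psi\|^2\le2$. Define $x_*>0$ by $\rho(x_*)=\kappa/2$. Since $\theta$ is arbitrary,

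$$\|\psi_m\|\le e^{-(\kappa/2-o(1))\sqrt M}\qquad\text{for }\big||m|-Mx_*\big|\le2 .$$

**Step 5: length of the interval.** Split $\psi$ into its parts with $|\hat x|>x_*$ and $|\hat x|\le x_*$. By Step 3, both parts have norm bounded below. After normalization they have $X\to1$ and $X\to0$, respectively. By Eq. (C1) with $F$ an indicator function, each has energy at most $E+\zeta$, where $\zeta=e^{-(\kappa-o(1))\sqrt M}$.

Let $a_1<a_2$ be dual. Use the first part of the ground state at $a_1$ as a trial state at $a_2$, and the second part of the ground state at $a_2$ as a trial state at $a_1$:

$$E(a_2)\le E(a_1)+\zeta-(a_2-a_1)M^2[1-o(1)],$$

$$E(a_1)\le E(a_2)+\zeta+(a_2-a_1)M^2\,o(1).$$

Adding these inequalities gives $a_2-a_1\le3\zeta/M^2$, which proves (i).

**Part (ii).** By Theorem 3 and Proposition 4, dual values have $b\to1$, $\eta/2\le Y\le1-\eta$ and $E_0=-M^2+o(M^2)$. Put $\hat y=|J_y|/M$ and $a_+=\max(a,0)$. The inequality $J_x^2\le C-J_y^2-S_x^2-S_y^2$ and both parts of Eq. (4) give

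$$H-E_0\ge M^2[2(1-a_+)\hat y(1-\hat y)-o(1)].$$

Equation (C1) holds in the eigenbasis of $J_y$ as well, with a raising part of norm at most $KM^2$. Take

$$F=\exp\{\theta M[\min(\hat y,1-\hat y)-\tfrac14]_+\}.$$

The right side of Eq. (C1) is then at most $K\theta^2M^2\|F\psi\|^2$. Wherever $F>1$ we have $\hat y(1-\hat y)\ge3/16$, so $\|F\psi\|$ is bounded for small fixed $\theta$. The components of $\psi$ near $\hat y=\frac12$ are thus exponentially small in $M$. Step 5, with the split at $\hat y=\frac12$ and with $b$ in place of $a$, completes the proof. ∎

## References

1. C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).
2. C. Garrod and M. Rosina, J. Math. Phys. **10**, 1855 (1969); S. Safaei and D. A. Mazziotti, Phys. Rev. B **98**, 045122 (2018).
3. L. M. Sager, S. Safaei, and D. A. Mazziotti, Phys. Rev. B **101**, 081107 (2020).
4. L. M. Sager and D. A. Mazziotti, Phys. Rev. B **105**, 035143 (2022).
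5. S. Warren, L. M. Sager-Smith, and D. A. Mazziotti, arXiv:2212.14378.
6. G. Gidofalvi and D. A. Mazziotti, Phys. Rev. A **74**, 012501 (2006); V. Zauner *et al.*, New J. Phys. **18**, 113033 (2016).
7. D. Agassi, Nucl. Phys. A **116**, 49 (1968).
8. E. D. Davis and W. D. Heiss, J. Phys. G **12**, 805 (1986).
9. J. E. García-Ramos, J. Dukelsky, P. Pérez-Fernández, and J. M. Arias, "Phase diagram of an extended Agassi model," arXiv:1804.05787.
10. R. Reuvers, "A quantitative de Finetti theorem for fermion pairs," arXiv:2612.22877.
11. P. W. Anderson, Phys. Rev. **86**, 694 (1952); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
12. E. F. Shender, Sov. Phys. JETP **56**, 178 (1982); C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989). For the rotor description of order by disorder, see S. Khatua *et al.*, "Finite-size spectral signatures of order by quantum disorder: A perspective from Anderson's tower of states."
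13. V. Bapst and G. Semerjian, "On quantum mean-field models and their quantum annealing," arXiv:1203.6003.
14. H. Matsuda and T. Tsuneto, Prog. Theor. Phys. Suppl. **46**, 411 (1970); K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. **10**, 655 (1973).
15. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); B. Simon, Ann. Math. **120**, 89 (1984).
16. T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940).
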